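\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\classNP}{{\sf NP}}
\newcommand{\classBPP}{{\sf BPP}}
\newcommand{\PSPACE}{{\sf PSPACE}}
\newcommand{\yes}{\mathrm{yes}}
\newcommand{\no}{\mathrm{no}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Predicting Random Matching Dynamics\\ is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
In an uncoordinated marriage market, blocking pairs are resolved one at a time and in random order. Roth and Vande Vate showed that this process ends in a stable matching with probability 1. We prove that it is \PSPACE-complete to predict which one. This holds even if preference lists are strict and complete, all agents start unmatched, the market has only two stable matchings, and one of the two is promised to be reached with probability exponentially close to 1.

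The reason is that random blocking-pair dynamics can reliably carry out every polynomial-space computation. The simulation survives when an adaptive adversary distorts the probabilities of the blocking pairs by any fixed factor. If we allow more than two stable matchings, it also works for dynamics in which a random agent picks its best blocking partner.

We also show that the time to convergence is \PSPACE-hard to estimate, even up to a polynomial in the exponent and even in markets with a unique stable matching.
\end{abstract}

\section{Introduction}

Stable matching is the standard solution concept for two-sided markets, such as those for jobs, school places or partners. A matching is stable if no man and woman prefer each other to their current partners. Such a matching always exists, and a central authority can find one efficiently~\cite{GaleS62}. Many markets have no such authority. For these markets, stability is usually justified by a dynamic argument: agents who prefer each other meet by chance and leave their partners. Roth and Vande Vate~\cite{RothVV90} proved that this process reaches a stable matching with probability 1.

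Their theorem leaves two questions open. Which of the stable matchings will the market select? How long will it take? Both have been studied by simulation, by Markov chain analysis of small markets, and for special classes of preferences~\cite{AckermannGMRV11,BiroN13,HoffmanMP13,Rudov24}. Convergence can take exponential time~\cite{AckermannGMRV11}. This alone does not rule out a description of the outcome that can be read off the preference lists without running the process.

The strongest complexity bound we know of in this direction is due to Hoefer and Wagner~\cite{HoeferW14}. They prove that it is \classNP-hard to decide whether a given stable matching can be reached from a given initial matching, that is, whether it has positive probability. This concerns what a market \emph{can} do, and it does not determine how hard it is to say what a market is \emph{likely} to do. If all agents start unmatched, for example, then every stable matching can be reached by forming its pairs one by one.

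In this paper, we settle the complexity of the likely outcome. It is \PSPACE-complete already in the classical marriage model, with no ties, externalities or constraints on information.

\subsubsection*{Contribution and Outline}
Section~\ref{sec:prelim} defines the class of random dynamics we consider. It contains the uniform choice of a blocking pair, biased and history-dependent choices, and best responses by random agents.

In Section~\ref{sec:main} we turn an arbitrary polynomial-space computation into a market with two designated stable matchings, one for each answer. Started from the empty matching, every process in our class ends in the correct one, except with exponentially small probability (Theorem~\ref{thm:main}).

Hardness proofs for improvement dynamics commonly use gadgets in which the intended step is the only one available. Our proof does not control the order of steps. Under uniform choice, every available step has inverse polynomial probability, so unintended steps occur throughout the exponentially long computation. We therefore build a fault-tolerant machine. It stores its data redundantly in small submarkets with two stable states. Submarkets that remain unstable for a prescribed exponential time drive the computation and repair the memory. Long paths filter out accidental signals.

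In Section~\ref{sec:two} we remove all stable matchings except the two designated ones, provided that every blocking pair has a fair chance to be chosen (Theorem~\ref{thm:two}). It follows that the prediction problem is \PSPACE-complete. Unless $\classBPP=\PSPACE$, there is no efficient way to approximate the probability of a stable matching, or even to sample approximately from the distribution of outcomes.

In Section~\ref{sec:time} we show that the time to convergence is \PSPACE-hard to estimate (Theorem~\ref{thm:time}). Ordinary stable matching is a special case of socially stable, locally stable, considerate and friendship matching with general preferences~\cite{HoeferW14}, so our lower bounds hold in these models as well.

\subsubsection*{Related Work}
The book by Manlove~\cite{Manlove13} gives an overview of matching under preferences. Knuth~\cite{Knuth76} observed that the resolution of blocking pairs can cycle. In his version the two abandoned partners marry each other, and it is \classNP-hard to decide whether a stable matching can be reached~\cite{Chen19}. We use the version of~\cite{RothVV90}, in which they become unmatched.

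Ackermann et al.~\cite{AckermannGMRV11} gave exponential lower bounds for random dynamics and polynomial upper bounds for correlated preferences. Further conditions for fast convergence appear in~\cite{HoffmanMP13}. Rudov~\cite{Rudov24} characterized the markets in which every unstable matching can lead to every stable one, and he extended the exponential lower bound to a large class of markets with a unique stable matching. Both lower bounds compare the dynamics to a biased random walk, and our Lemma~\ref{lem:cell} follows this idea. Our model of biased choices is based on that of~\cite{Rudov24}. Bir\'o and Norman~\cite{BiroN13} compute the probabilities of stable matchings by probabilistic model checking on the Markov chain of all matchings. Our result shows that no method for this task is efficient in general. For dynamics with constraints see~\cite{Hoefer13,HoeferW13,HoeferW14}.

\PSPACE-hardness is known for problems about sink equilibria of best-response dynamics~\cite{FabrikantP08}, including those of many-to-one market games~\cite{MirrokniS09}. These problems are about reachability and cycling, and in marriage markets all sinks are stable matchings. It is also \PSPACE-hard to find the equilibrium selected by the Lemke--Howson algorithm~\cite{GoldbergPS13}, and to compute fixation probabilities of evolutionary games on graphs~\cite{IbsenJensenCN15}. The idea that a random process can compute reliably by separating time scales, although wrong outcomes remain reachable, is familiar from stochastic chemical reaction networks~\cite{SoloveichikCWB08}.

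\subsection{Preliminaries}
\label{sec:prelim}

A \emph{market} consists of a set $U$ of men and a set $W$ of women. We write $N=|U|+|W|$. Each agent has a strict preference list over the whole other side and prefers every partner to being unmatched. A man and a woman form a \emph{blocking pair} of a matching if each prefers the other to the current situation. A \emph{step} resolves a blocking pair: the two agents are matched, and their former partners become unmatched. A matching is \emph{stable} if it has no blocking pair.

A blocking pair is \emph{best} if at least one of its agents prefers it to all its other blocking pairs. Its resolution is a \emph{best step}. We use one known result.

\begin{proposition}[\cite{AckermannGMRV11}]\label{prop:path}
From every matching, some sequence of at most $2|U||W|$ best steps leads to a stable matching.
\end{proposition}

\subsubsection*{Random Dynamics}
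Fix a constant $\kappa\ge1$.

\begin{definition}
In each step of a \emph{$\kappa$-dynamics}, every blocking pair receives a weight in $[0,\kappa]$, and every best blocking pair receives weight at least $1$. The weights may depend on the entire history. One pair is drawn with probability proportional to its weight and is resolved. The dynamics is \emph{full} if all blocking pairs always receive weight at least $1$.
\end{definition}

The \emph{uniform dynamics} is the full $1$-dynamics. If a uniformly random agent among those with a blocking pair resolves its favorite one, we obtain a $2$-dynamics. By Proposition~\ref{prop:path}, every $\kappa$-dynamics converges with probability 1. Given the history up to a stopping time, the remaining process is again a $\kappa$-dynamics. Hence all our estimates also hold conditionally on such a history.

\section{Predicting the Stable Matching}
\label{sec:main}

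\begin{theorem}\label{thm:main}
Fix $\kappa\ge1$ and a language $\mathcal L\in\PSPACE$. Given a word $x$, one can compute in polynomial time a market and two stable matchings $M_\yes\ne M_\no$ with the following property. Every $\kappa$-dynamics that starts from the empty matching converges with probability at least $1-2^{-|x|}$ to $M_\yes$ if $x\in\mathcal L$, and to $M_\no$ if $x\notin\mathcal L$.
\end{theorem}

The market depends on a parameter $n$ and has $N=n^{O(1)}$ agents. We assume throughout that $n$ is sufficiently large, and hidden constants may depend on $\kappa$. We call a probability \emph{negligible} if it is $2^{-\Omega(n^5)}$. Let
\[ \gamma=\frac{1}{4\kappa N^2}=n^{-O(1)}. \]
The total weight in a step is at most $1/(4\gamma)$. In particular, every best step has probability at least $\gamma\ge2^{-n}$.

\begin{lemma}\label{lem:force}
Let $\mathcal A$ and $\mathcal B$ be sets of matchings. Suppose that from every matching in $\mathcal A$ some sequence of at most $s$ best steps leads into $\mathcal B$. Then the probability of staying in $\mathcal A$ for $2^{2ns}$ steps without visiting $\mathcal B$ is negligible.
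\end{lemma}
\begin{proof}
Each block of $s$ steps that starts in $\mathcal A$ visits $\mathcal B$ with probability at least $2^{-ns}$. The probability in question is thus at most $\exp(-2^{-ns}\lfloor 2^{2ns}/s\rfloor)\le\exp(-2^{n-1})$. \qed
\end{proof}

\subsection{Gadgets}
\label{sec:gadgets}

We specify only the beginning of each preference list, in such a way that $u$ lists $v$ if and only if $v$ lists $u$. The other agents are appended in arbitrary order. An unlisted pair can block only if neither of its agents has a listed partner. Its resolution therefore does not change the set of matched listed pairs. We treat such steps as \emph{idle} and call an agent \emph{single} if it has no listed partner. All estimates below allow for idle steps.

\subsubsection*{Nodes}
A \emph{node} $v$ is an agent with a private partner $\hat v$, its \emph{home}, who lists only $v$. All other listed pairs of $v$ are directed and are called \emph{arcs}. The list of $v$ has the form
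\[ \text{in-neighbors}\;\succ\;\hat v\;\succ\;\text{out-neighbors}. \]
When an arc $(u,v)$ is resolved, we say that $u$ \emph{grabs} $v$. While it is matched, $u$ is a \emph{tail} and $v$ is a \emph{head}. Thus a node is at home, single, a tail or a head. A set of nodes is \emph{at rest} if all of them are at home. Two facts are immediate.
\begin{description}
\item[(N1)] If a node is single or a tail, then going home is a best step.
\item[(N2)] Let $(u,v)$ be an arc into a node $v$ that is not a head. If $u$ prefers $v$ to its current situation, then the favorite blocking pair of $v$ is an arc into $v$.
\end{description}
A node at home never grabs anyone. It can grab again only after it has been grabbed and released.

\subsubsection*{Latches}
A \emph{latch} consists of men $m_1,m_2$ and women $w_1,w_2$ with lists
\[
\begin{array}{ll@{\qquad}ll}
m_1: & w_1\succ w_2\succ\text{exits}, & w_1: & m_2\succ\text{closing ports}\succ m_1,\\
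m_2: & w_2\succ\text{opening ports}\succ w_1, & w_2: & m_1\succ m_2.
\end{array}
\]
Ports are nodes with an arc to $m_2$ or $w_1$. Exits are nodes with an arc from $m_1$. The latch is \emph{open} if $\{m_1,w_1\}$ and $\{m_2,w_2\}$ are matched, and \emph{closed} if $\{m_1,w_2\}$ and $\{m_2,w_1\}$ are matched. In both cases it is \emph{settled}. It \emph{emits} when $m_1$ grabs an exit.
\begin{description}
\item[(L1)] An open latch changes only when a closing port grabs $w_1$, which makes $m_1$ single. A closed latch changes only when an opening port grabs $m_2$. A settled latch does not emit.
\item[(L2)] If $m_1$ is matched to an exit, then $\{m_1,w_2\}$ is a best blocking pair. With (N1) it follows that every head can be released by one best step.
\item[(L3)] An unsettled latch can be brought into either settled state by at most four best steps, none of which is an emission.
\item[(L4)] If the latch is open and a closing port is single, or if it is closed and an opening port is single, then at most four best steps make $m_1$ single.
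\end{description}
Facts (L1) and (L2) can be read off the lists. For (L3), first send home the ports that are matched to $m_2$ or $w_1$. At most one pair inside the latch is matched. If it belongs to the unwanted state, one of the two wanted pairs blocks, and after its resolution so does the other. Otherwise the missing wanted pairs block. Each of these pairs is the first choice of one of its agents. For (L4) and an open latch, resolve the favorite blocking pair of $w_1$. For a closed latch, resolve the favorite blocking pair of $m_2$, then $\{m_1,w_1\}$, then send the port home, and finally resolve $\{m_2,w_1\}$.

\subsubsection*{Lines}
A \emph{line} of length $s$ from one agent to another is a directed path through $s$ or $s+1$ new nodes, whichever keeps the market bipartite. A line from a latch starts at $m_1$, so its first node is an exit. An \emph{opening} or \emph{closing} line to a latch is a line whose last node is a port of that kind. An \emph{injection} is a step in which the first node is grabbed. The line \emph{delivers} when its last node is grabbed.

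If the first node is single, then best steps can move along the line and make the last node single: each node grabs its successor and goes home. The next lemma shows that this rarely happens on a long line. Let $\lambda=1+1/\kappa$.

\begin{lemma}\label{lem:line}
Consider a line with $q\ge2$ nodes and stopping times $\sigma\le\tau$. If $D$ and $I$ are the numbers of deliveries and injections in $(\sigma,\tau]$, then $\Ex[D]\le\kappa+\lambda^{1-q}\,\Ex[I]$. If the line is at rest at time $\sigma$, then $\Ex[D]\le\lambda^{1-q}\,\Ex[I]$.
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_q$ be the nodes. Let $\Psi$ be the number of deliveries since $\sigma$ plus the sum of $\lambda^{i-q}$ over all $i<q$ for which $v_i$ is single or a head. At time $\sigma$ we have $\Psi\le 1/(\lambda-1)=\kappa$, and $\Psi=0$ if the line is at rest. An injection adds at most $\lambda^{1-q}$.

Apart from injections, $\Psi$ changes only when a single node $v_i$ with $i<q$ moves. Going home has weight at least 1 and subtracts $\lambda^{i-q}$. Grabbing $v_{i+1}$ has weight at most $\kappa$ and adds at most $\lambda^{i+1-q}-\lambda^{i-q}=\lambda^{i-q}/\kappa$. So these steps do not increase $\Psi$ in expectation, and the claim follows by optional stopping. \qed
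\end{proof}

\subsubsection*{Cells}
A \emph{cell of order $k$} has the node set $\mathbb Z_{4k^4}$, where even nodes are women and odd nodes are men. Node $i$ has arcs to $i+1,i+3,\dots,i+2k^4-1$, ranked in this order. The first $k^2$ of them are \emph{upper} arcs, and the others are \emph{lower} arcs. Only node $0$, the \emph{terminal}, is connected to the outside. It has at most $k$ outside in-neighbors, which it ranks at the top, and any number of outgoing lines, which it ranks at the bottom of its listed partners.

A node of the cell is \emph{free} if it is single, or if it is the terminal and is matched to an outgoing line. The \emph{potential} $\Phi$ of the cell counts 3 for each free node, 2 for each matched upper arc, 4 for each matched lower arc, and 2 if the terminal is matched to an outside in-neighbor. The cell is \emph{active} if it is not at rest, that is, if $\Phi>0$. Let $d=\lceil n^2/\gamma\rceil=n^{O(1)}$.

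\begin{lemma}\label{lem:cell}
Consider an active cell of order $k\ge n^{13}$, and let $\tau$ be the number of steps until it is at rest.
\begin{enumerate}
\item[(a)] $\Pr[\tau\le2^{k/4}]\le1/3$.
\item[(b)] $\Pr[d<\tau\le2^{k/4}]\le2^{-n^2}$.
\item[(c)] If initially $\Phi\ge k/2$, then $\tau>2^{k/4}$ except with negligible probability. If initially $\Phi\ge k$, then $\Phi\ge k/2$ holds for $2^{k/4}$ steps except with negligible probability.
\item[(d)] For any outgoing lines with $q\ge1$ nodes in total, some sequence of $O(q)$ best steps makes the last nodes of all these lines single.
\end{enumerate}
\end{lemma}

Thus an active cell either calms down quickly or stays active for an exponential time. The reason is that a released node tends to grab and release several other nodes on its way home, so that $\Phi$ drifts upwards while it is small. The proof is given in Appendix~\ref{app:cell}.

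\subsection{The Construction}
\label{sec:construction}

Take a deterministic one-tape Turing machine that decides $\mathcal L$ in polynomial space. We describe its run on $x$ by \emph{places}, which are marked or unmarked, and \emph{transitions}. A transition has two input places and is \emph{enabled} if both are marked. It marks some places and unmarks some others.

There is a place $(i,a)$ for each tape position $i$ and symbol $a$, and a place $(i,q)$ for each head position $i$ and state $q$. The initial marking encodes the initial configuration. For each triple $(i,q,a)$ there is a transition with inputs $(i,q)$ and $(i,a)$ that performs the move of the machine. If $q$ is a halting state with answer $\beta\in\{\yes,\no\}$, this transition instead unmarks all tape and head places and marks two additional places. These two places are the inputs of a \emph{final} transition $f_\beta$ and of no other transition.

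In this way we obtain a run $t_1,t_2,\dots$ in which each marking enables exactly one transition. It ends with $f_\beta$, where from now on $\beta$ denotes the correct answer. Choose $n\ge|x|$, polynomial in $|x|$, such that there are at most $n$ places, at most $n$ transitions, and the run has length at most $2^n$. Set
\[ \ell=n^2,\qquad r=n^6,\qquad K=n^{11},\qquad k_1=n^{13},\qquad k_{i+1}=k_i^5\quad(i=1,\dots,5). \]
A line is \emph{short} if it has length 1 and \emph{long} if it has length $\ell$. The market consists of an \emph{output latch} $O$ and the following parts.

\begin{description}
\item[Places.] A place $X$ has a \emph{pool} of $K$ latches, a cell $A_X$ of order $k_1$, and one more latch $P_X$, its \emph{probe}. The terminal of $A_X$ is the only exit of each pool latch. Short opening lines lead from $A_X$ to each pool latch and to $P_X$.

\item[Transitions.] A transition $t$ with inputs $X,Y$ has a latch $J_t$, its \emph{join}, and a cell $C_t$ of order $k_2$. A short opening line leads from $P_X$ to $J_t$, and a short closing line leads from $P_Y$ to $J_t$. A long \emph{trigger line} leads from $J_t$ to the terminal of $C_t$.

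If $t$ is not final, long opening lines lead from $C_t$ to all pool latches of the places that $t$ marks, and long closing lines lead to all pool latches of the places that it unmarks. If $t$ is final, long closing lines lead from $C_t$ to all latches other than $O$, and one long line leads to $O$. This line is opening for $f_\yes$ and closing for $f_\no$.

\item[Starter.] The starter $C_0$ is a cell of order $k_3$ without outside in-neighbors. It has long opening lines to all pool latches of the initially marked places, and long closing lines to all other pool latches. We call $C_0$ and the cells $C_t$ \emph{writers}.

\item[Clock.] The \emph{engine} is a cell of order $k_6$ without outside in-neighbors. A \emph{clock line} with $k_4$ nodes starts at its terminal and ends in a node $g$. From $g$, short closing lines lead to all pool latches and all probes. An injection into one of these short lines is a \emph{tick}.
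\end{description}

In $M_\no$ all nodes are at home and all latches are closed. The matching $M_\yes$ is the same, except that $O$ is open. Both are perfect and stable. The market has $n^{O(1)}$ agents and can be computed in polynomial time.

The intended behavior is as follows. Ticks are very rare. The pool of an unmarked place is closed and ignores them. The pool of a marked place is mostly open. A tick may close one of its latches, but it may also activate $A_X$, which reopens the pool and the probe. So the probe of a marked place keeps opening and closing, and it keeps emitting. A join keeps emitting only if both its probes do. Only persistent emissions have a significant chance to pass the trigger line. The writer $C_t$ then stays active long enough to set its pools, even against the repair by the cells $A_X$.

\subsection{Correctness}
\label{sec:correct}

The \emph{machine} is the whole market without the engine and without the nodes of the clock line before $g$. It has $O(k_3^4)$ agents. Without the starter it has $O(nk_2^4)$ agents, and without all writers it has $O(nk_1^4)$.

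The machine is \emph{quiet} if all its nodes are at home and all latches are settled. A quiet machine changes only when $g$ is grabbed. We divide time into \emph{epochs}. Epoch 0 starts at time 0. An epoch ends as soon as the machine is quiet, and the next one starts when $g$ is grabbed again. Let $\Delta=2^{n^2k_3^4}$.

\begin{lemma}\label{lem:epoch}
From every matching, the expected number of ticks in the next $\Delta$ steps is at most $n$. Except with negligible probability, an epoch lasts at most $\Delta$ steps and contains at most $r$ ticks, and within $2^{n^2k_4}$ further steps the next epoch starts or the engine is at rest.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:line}, the clock line delivers at most $\kappa+\Delta\lambda^{1-k_4}\le\kappa+1$ times in expectation during $\Delta$ steps. Between two deliveries $g$ only moves up its list, since its out-neighbors rank it first. As long as $g$ is single or matched below its $j$-th best out-neighbor, it forms best blocking pairs with all its $j$ best out-neighbors. So it grabs the $j$-th one before the next delivery with probability at most $\kappa/j$. Summing over $j\le n(K+1)$ gives $O(\log n)\le n$ expected ticks in total.

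By Markov's inequality, $2n$ ticks occur within $\Delta$ steps with probability at most $1/2$. Applying this again after every $2n$ ticks, we see that more than $r$ ticks occur within $\Delta$ steps with probability at most $2^{-\lfloor r/2n\rfloor}$, which is negligible.

The machine can be made quiet by $O(k_3^4)$ best steps: settle all latches by (L3), release all heads, and send all single nodes home. If the engine is active, $O(k_4)$ best steps make the clock line deliver, by Lemma~\ref{lem:cell}(d). Lemma~\ref{lem:force} gives the two time bounds. \qed
\end{proof}

Every probe and every join has exactly one short opening line and exactly one short closing line. The next lemma says that it can emit often only if both are used often.

\begin{lemma}\label{lem:count}
Let $S$ be a probe or a join, and let $Q$ be its short opening or its short closing line. Let $\sigma\le\tau$ be stopping times such that all long lines to $S$ of the same kind as $Q$ are at rest during $[\sigma,\tau]$. If $I$ is the number of injections into $Q$ in $(\sigma,\tau]$, then the expected number of emissions of $S$ in $(\sigma,\tau]$ is at most $n^{O(1)}(1+\Ex[I])$.
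\end{lemma}
\begin{proof}
Say that $Q$ is opening; the other case is symmetric. Call an emission \emph{good} if, after it and before any further emission of $S$, there is a time at which $S$ is closed and $Q$ is at rest. By (N1), (L2) and (L3), such a state can be reached by $O(1)$ best steps without an emission of $S$. So each emission is good with conditional probability at least $\gamma^{O(1)}=n^{-O(1)}$. By (L1), there is an injection into $Q$ between any two good emissions in $(\sigma,\tau]$. Hence at most $1+I$ of the emissions in this interval are good. \qed
\end{proof}

An epoch is \emph{harmful} for a place $X$ if some pool latch of $X$ leaves the open state during it. A \emph{reset} of $X$ is a time at which all its $K$ pool latches are open.

\begin{lemma}\label{lem:repair}
Given the history up to the first step of an epoch in which a pool latch of $X$ leaves the open state, a reset of $X$ follows in the same epoch with probability at least $c=1/(4\kappa+2)$.
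\end{lemma}
\begin{proof}
By (L1), the man $m_1$ of this latch is now single. While he is single and $A_X$ is at rest, (N2) provides a step of weight at least 1 that activates $A_X$. He has only two other listed partners. So $A_X$ is active, or becomes active before he is matched inside the latch, with probability at least $1/(2\kappa+1)$.

By Lemma~\ref{lem:cell}(a), the cell then stays active for $2^{k_1/4}$ steps with probability at least $2/3$, and the epoch continues during this time. While $A_X$ is active, $O(K)$ best steps lead to a reset, by Lemma~\ref{lem:cell}(d), (L4) and (L3). Since $nK=o(k_1)$, Lemma~\ref{lem:force} completes the proof. \qed
\end{proof}

We can now analyze the whole simulation.

\begin{proposition}\label{prop:sim}
Start from any matching in which the starter and the engine have potential at least half their orders. With probability $1-O(2^{-2n})$, within $2^{k_5}$ steps all latches are in the same state as in $M_\beta$, and no sequence of further steps can change a latch.
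\end{proposition}

\begin{proof}
We list a number of failures and show that the simulation is correct if none of them occurs. Each failure is estimated for the process stopped at the first failure.

\medskip\noindent\emph{Global failures.}
The following events are failures:
\begin{itemize}
\item The engine comes to rest within $2^{k_5}$ steps.
\item One of the first $2^{2n^4}$ epochs violates a bound of Lemma~\ref{lem:epoch}.
\item Among these epochs, $K/r-2=n^5-2$ successive harmful epochs of some place contain no reset of this place.
\end{itemize}
The last event has probability at most $n2^{2n^4}(1-c)^{n^5-2}$ by Lemma~\ref{lem:repair}. With Lemmas~\ref{lem:cell}(c) and~\ref{lem:epoch}, the total probability of these failures is negligible. If they do not occur, the first $2^{2n^4}$ epochs end within $2^{2n^4}(\Delta+2^{n^2k_4})\le2^{k_5}$ steps.

\medskip\noindent\emph{Writing and keeping a marking.}
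We say that a writer $C$ has \emph{completed its write} if
\begin{itemize}
\item all latches are settled,
\item each latch with an opening line from $C$ is open, and each latch with a closing line from $C$ is closed, and
\item all nodes of the machine outside $C$ and its outgoing lines are at home.
\end{itemize}
If $C$ is active, best steps can lead to such a state. We use Lemma~\ref{lem:cell}(d), set the latches by (L4) and (L3), and send the remaining nodes home. This takes $O(nk_2^4)$ steps for $C_0$. It takes $O(nk_1^4)$ steps for $C_t$ if all other writers are at rest.

A place $X$ is \emph{empty} if its pool latches are closed and $A_X$ and its outgoing lines are at rest. In the absence of global failures, completed writes have two properties.
\begin{description}
\item[(E)] After a completed write that unmarks $X$, the place is empty until a long opening line to its pool delivers.
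\item[(M)] After a completed write that marks $X$, the place has an open pool latch until a long closing line to its pool delivers.
\end{description}
Property (E) follows from (L1). For (M), the completed write is a reset of $X$, and at this time all closing lines to the pool are at rest. They are also at rest at the end of every epoch. Hence a pool latch can leave the open state only if its short closing line has received a tick in the current epoch. This applies to at most $r$ latches per epoch. If no latch is open at some time, then all $K$ have left the open state since the last reset. So at least $K/r-2$ harmful epochs lie strictly between the epoch of that reset and the current one. This is a global failure.

\medskip\noindent\emph{Phases.}
An \emph{activation} of $C_t$ is a maximal period in which it is active. It is \emph{confirmed} once it has lasted more than $d$ steps. Phase 0 is epoch 0. For $j\ge1$, phase $j$ consists of the epochs after phase $j-1$, up to and including the first one in which an activation of $C_{t_j}$ is confirmed. We show the following invariant for the end of each phase $j$ before the last one:
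\begin{quote}
For every place, the last completed write concerning this place agrees with the marking after $j$ transitions, and no long line of the opposite kind has delivered to its pool since.
\end{quote}
By (E) and (M), unmarked places are then empty and marked places have an open pool latch.

Assume that the invariant holds at the end of phase $j-1$, and let $t=t_j$. At this time the machine is quiet. Let $\sigma$ be the time of the first confirmation of $C_t$ in phase $j$. The phase has five kinds of failures.

\begin{description}
\item[(F1)] \emph{The first $3n$ activations of $C_t$ all end unconfirmed.} By Lemma~\ref{lem:cell}(a), this has probability at most $3^{-3n}$.

\item[(F2)] \emph{An outgoing line of $C_t$ delivers by time $\sigma$.} Up to $\sigma$, the cell is active for at most $3n(d+1)$ steps, and this bounds the number of injections. There are $O(nK)$ lines. By Lemma~\ref{lem:line}, the probability is at most $n^{O(1)}\lambda^{1-\ell}=2^{-\Omega(n^2)}$.

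\item[(F3)] \emph{The trigger line of some $t'\neq t$ delivers.} Until this happens, all writers other than $C_t$ and their outgoing lines are at rest. We claim that $J_{t'}$ emits $n^{O(1)}$ times in expectation during the phase. Lemma~\ref{lem:line} then bounds the probability by $2^{-\Omega(n^2)}$.

Suppose first that $t$ is not final. Then all long lines to probes and joins are at rest, and Lemma~\ref{lem:count} applies to both kinds of lines. As $t'$ is not enabled, it has an unmarked input $X$. By (E) and the absence of (F2), $X$ is empty up to time $\sigma$. So the opening line of $P_X$ receives no injection, and $P_X$ emits $n^{O(1)}$ times in expectation up to $\sigma$. A second application of Lemma~\ref{lem:count}, to the line from $P_X$ to $J_{t'}$, gives the same bound for $J_{t'}$.

After $\sigma$, the phase lasts at most $\Delta$ steps and contains at most $n$ ticks in expectation. We apply Lemma~\ref{lem:count} to the closing lines of the probes, and then to the opening line of $J_{t'}$. Again we obtain $n^{O(1)}$ expected emissions.

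Now suppose that $t$ is final. Then both inputs of $t'$ are unmarked. They remain empty throughout the phase, since $C_t$ has no opening line to a pool. No long opening line leads to a probe or a join. So we can apply Lemma~\ref{lem:count} for the whole phase, first to the opening line of the probe that opens $J_{t'}$ and then to the opening line of $J_{t'}$.

\item[(F4)] \emph{The confirmed activation ends within $2^{k_2/4}$ steps, or the write is not completed after $\sigma$ within this time.} The first event has probability at most $3n2^{-n^2}$ by Lemma~\ref{lem:cell}(b). The second is then negligible by Lemma~\ref{lem:force}, because $n^2k_1^4=o(k_2)$.

\item[(F5)] \emph{The phase has more than $2^{n^4}$ epochs.} At the start of each of its epochs, $g$ has just been grabbed, the rest of the machine is quiet, and both inputs of $t$ have an open pool latch by (M). We give $O(\ell)$ best steps that activate $C_t$.

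Let $P_X$ be the probe with the opening line to $J_t$ if $J_t$ is closed, and the one with the closing line otherwise. Release $g$. If $P_X$ is open, send a tick to $P_X$. If it is closed, send a tick to an open pool latch of $X$, let this latch activate $A_X$, and apply Lemma~\ref{lem:cell}(d) to the opening line of $P_X$. In both cases (L4) lets $P_X$ emit into its line to $J_t$. Move along this line, apply (L4) to $J_t$, and move along the trigger line.

By Lemma~\ref{lem:cell}(a), each epoch therefore contains a confirmed activation with conditional probability $2^{-O(n\ell)}=2^{-O(n^3)}$. So (F5) is negligible.
\end{description}

If none of these failures occurs, then $C_t$ completes its write, and it is the only writer whose lines deliver in this phase. It has lines of at most one kind to each pool, and no lines to the pools of places that $t$ does not write. Hence the invariant holds at the end of phase $j$.

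For phase 0, the starter stays active for $2^{k_3/4}$ steps and completes its write at some time $\sigma$, except with negligible probability. This follows from Lemmas~\ref{lem:cell}(c) and~\ref{lem:force}, since $n^2k_2^4=o(k_3)$. At time $\sigma$, all other writers, their outgoing lines and all trigger lines are at rest. The argument of (F3) for the time after $\sigma$ shows that no trigger line delivers in the rest of the epoch, except with probability $2^{-\Omega(n^2)}$. This establishes the invariant for $j=0$. The starter is at rest when epoch 0 ends, and it stays at rest.

\medskip\noindent\emph{The end of the run.}
There are at most $2^n+1$ phases, and each fails with probability $O(2^{-3n})$. Without failures they contain at most $2^{2n^4}$ epochs. So with probability $1-O(2^{-2n})$, the writer of $f_\beta$ completes its write within $2^{k_5}$ steps. At this time all latches are as in $M_\beta$.

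As long as no latch changes, there is no emission. The only nodes of the machine that can then be away from home are $g$, the final writer, and the nodes on their outgoing lines. Each of these lines is a closing line to a closed latch or an opening line to an open latch. By (L1), no latch ever changes again. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
In the empty matching all nodes are single, so Proposition~\ref{prop:sim} applies. The dynamics converges with probability 1. In a stable matching all nodes are at home, by (N1) and (L2). Thus the limit is $M_\beta$ with probability $1-O(2^{-2n})\ge1-2^{-|x|}$. \qed
\end{proof}

\section{Markets with Two Stable Matchings}
\label{sec:two}

The market of Section~\ref{sec:main} has one stable matching for each setting of its latches. One might suspect that the hardness comes from this large number of possible outcomes. This is not the case.

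\begin{theorem}\label{thm:two}
For full $\kappa$-dynamics, Theorem~\ref{thm:main} holds with a market in which $M_\yes$ and $M_\no$ are the only stable matchings. They differ in only two couples.
\end{theorem}

We add one man who blocks every open latch other than $O$ whenever he is single. He sits at the end of a long path of agents. The path leaves him single in every stable matching, but it keeps him matched while the engine is running, except with tiny probability. The memory is therefore available during the computation and leaves no trace in the set of stable matchings. The proof is given in Appendix~\ref{app:two}.

\begin{corollary}\label{cor:complete}
Given a market and a stable matching $M$, it is \PSPACE-complete to decide whether the uniform dynamics, started from the empty matching, converges to $M$ with probability at least $2/3$ or at most $1/3$, under the promise that one of the two holds. This remains true for markets with exactly two stable matchings.
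\end{corollary}

Hardness follows from Theorem~\ref{thm:two}. Membership is a standard computation with the transition matrix, see Appendix~\ref{app:complete}. Note also that a sample from any distribution within total variation distance $1/3$ of the outcome reveals $\beta$ with probability at least $2/3-2^{-|x|}$. A polynomial-time sampler of this quality would thus imply $\classBPP=\PSPACE$.

\section{Convergence Time}
\label{sec:time}

In a market with a unique stable matching, the outcome is known in advance. It is still hard to say when it will be reached.

\begin{theorem}\label{thm:time}
Fix $\kappa\ge1$, an integer $a\ge1$ and a language $\mathcal L\in\PSPACE$. Given a word $x$, one can compute in polynomial time a market, an initial matching and an integer $s\ge|x|$ such that every $\kappa$-dynamics satisfies the following with probability at least $1-2^{-|x|}$.
\begin{enumerate}
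\item If $x\notin\mathcal L$, it converges within $2^s$ steps.
\item If $x\in\mathcal L$, it does not converge within $2^{s^a}$ steps.
\end{enumerate}
For full $\kappa$-dynamics, the market can be chosen to have a unique stable matching.
\end{theorem}

For the proof we let the writer of $f_\yes$ activate one more cell, which is much larger than the rest of the market. The details are in Appendix~\ref{app:time}.

Our results concern the worst case, and the polynomials in the reduction have a very large degree. We leave open whether hardness persists when each agent finds only a bounded number of partners acceptable. We also leave open the best-response dynamics of~\cite{AckermannGMRV11}, in which only one side makes proposals and which is not a $\kappa$-dynamics.

\clearpage
\appendix

\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:cell}}
\label{app:cell}

We first list the steps that change $\Phi$. For a node $z$ of the cell, let $\delta(z)=0$ if $z$ is at home, $\delta(z)=-3$ if it is free, $\delta(z)=1$ if it is in a matched upper arc, and $\delta(z)=-1$ if it is in a matched lower arc. This is the change of $\Phi$ when $z$ is removed from its current situation and its partner in the cell, if any, becomes free.
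\begin{enumerate}
\item A free node or a tail $z$ goes home. The change is $\delta(z)$.
\item An arc $(u,v)$ of the cell is resolved. The change is $2+\delta(u)+\delta(v)$ for an upper arc and $4+\delta(u)+\delta(v)$ for a lower arc. This cannot involve a terminal that is matched to an outside in-neighbor.
\item An outside in-neighbor grabs the terminal. The change is $2+\delta(0)$, or zero if the terminal was matched to another outside in-neighbor.
\item An outside in-neighbor releases the terminal. The change is $+1$.
\end{enumerate}
No step lowers $\Phi$ by more than 4.

Let $V=2^{-\min(\Phi,k)}$, and suppose that $0<\Phi<k$. Then fewer than $k$ nodes are away from home. A step that raises $\Phi$ at least halves $V$, and a step that lowers $\Phi$ adds at most $15V$. Let $\Sigma$ be the sum, over all blocking pairs, of the weight times the change of $V$. We show that $\Sigma\le-V/2$.

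\emph{Case 1: Some node $u$ is free.} A step that lowers $\Phi$ is of type 1 or 3, or it resolves an arc between two nodes away from home, or it resolves an upper arc out of such a node. There are at most $2k+k^2+k^3\le2k^3$ such steps. On the other hand, at least $k^4-k-k^3$ out-neighbors $v$ of $u$ are at home and have no incoming upper arc from a node away from home. By (N2), the favorite blocking pair of each such $v$ is a lower arc into $v$ or an arc from outside. Its resolution raises $\Phi$. Hence
\[ \Sigma\le\bigl(30\kappa k^3-(k^4-k-k^3)/2\bigr)V\le-V/2. \]

\emph{Case 2: No node is free, and some lower arc $(u,v)$ is matched.} Now $\delta\ge-1$ for all nodes. So only steps of type 1 can lower $\Phi$, and there are fewer than $k$ of them. At least $k^2-k$ upper out-neighbors of $u$ are at home, and $u$ prefers them to $v$. By (N2), each has a best blocking pair, and its resolution raises $\Phi$ by at least 1. Hence
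\[ \Sigma\le\bigl(15\kappa k-(k^2-k)/2\bigr)V\le-V/2. \]

\emph{Case 3: No node is free, and no lower arc is matched.} No step lowers $\Phi$. Some node of the cell is a head. By (L2) it can be released by a best step, which raises $\Phi$ by 1. So $\Sigma\le-V/2$.

The total weight is at most $1/(4\gamma)$, so the expected change of $V$ is at most $-\gamma V$ when $0<\Phi<k$. If $\Phi\ge k$, then the next value of $V$ is at most $\varepsilon=2^{4-k}$. Thus, whenever the cell is active at time $i$,
\begin{equation}\label{eq:drift}
\Ex[V_{i+1}\mid\text{history up to time }i]\le(1-\gamma)V_i+\varepsilon.
\end{equation}
By optional stopping and Markov's inequality, $V$ reaches a value of at least $y\le1$ within $2^{k/4}$ steps with probability at most $(V_0+2^{k/4}\varepsilon)/y$.

For (a), take $y=1$ and note that $V_0\le1/4$. For (c), take $y=1$ with $V_0\le2^{-k/2}$, and $y=2^{-k/2}$ with $V_0=2^{-k}$. For (b), iterating~\eqref{eq:drift} gives
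\[ \Ex[V_d\cdot\mathbf 1_{\tau>d}]\le(1-\gamma)^d+\varepsilon/\gamma\le e^{-n^2}+\varepsilon/\gamma. \]
Applying the previous bound from time $d$ on yields
\[ \Pr[d<\tau\le2^{k/4}]\le e^{-n^2}+\varepsilon/\gamma+2^{k/4}\varepsilon\le2^{-n^2}. \]

For (d), some node of the cell is free or a head, so after at most one best step some node is free. Every node has a walk of three or four arcs to the terminal. If a node of this walk is free, then the next one is a head or can be made a head by (N2), and it can then be released. So at most nine best steps make the terminal single. The terminal now grabs the first nodes of the chosen lines, from the least to the most preferred one, and goes home. All these first nodes are then single, and we move along each line. \qed

\subsection{Proof of Theorem~\ref{thm:two}}
\label{app:two}

Let $H=k_5$. We call the homes of the male nodes of the engine \emph{helpers}. We add men $u_0,\dots,u_H$ and women $z_1,\dots,z_H$ with lists
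\begin{align*}
z_i&:\quad u_{i-1}\succ u_i &&(1\le i\le H),\\
u_0&:\quad \text{helpers}\succ z_1,\\
u_i&:\quad z_i\succ\text{helpers}\succ z_{i+1} &&(1\le i<H),\\
u_H&:\quad z_H\succ\text{helpers}\succ\text{the women $w_1$ of all latches except $O$}.
\end{align*}
Each helper lists $u_0,\dots,u_H$ after her own node. Each woman $w_1$ of a latch other than $O$ ranks $u_H$ among her closing ports. To balance the two sides, we add a woman $z_0$ without listed partners. The number of agents remains $n^{O(1)}$. Helpers still rank their own nodes first, so (N1) and Lemma~\ref{lem:cell} remain valid.

\subsubsection*{Stable Matchings}
In a stable matching all nodes are at home, by (N1) and (L2). So no helper is available, and by induction $u_{i-1}$ is matched to $z_i$ for $i=1,\dots,H$. In each latch $m_1$ is matched inside the latch, as otherwise $\{m_1,w_2\}$ blocks. The same holds for $m_2$, as otherwise $\{m_2,w_1\}$ blocks. So all latches are settled, and $u_H$ is single. He blocks with the woman $w_1$ of any open latch other than $O$. Hence all these latches are closed, and $u_H$ is matched to $z_0$. Both states of $O$ give a stable matching. These are the new matchings $M_\yes$ and $M_\no$.

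\subsubsection*{Many Helpers are Available}
Let $R=H^2$, and let $B$ be the number of male engine nodes away from home. We claim that $B>R$ holds during the first $2^{H+1}$ steps, except with negligible probability.

By Lemma~\ref{lem:cell}(c), we may stop the process if the potential of the engine drops below $k_6/2$. Suppose that $B<2R$. Matched arcs and free men contribute at most $4B<k_6/2$ to the potential, so some female node is free. She blocks with at least $k_6^4-2R$ male out-neighbors at home. Each of these pairs has weight at least 1, because the dynamics is full, and its resolution raises $B$ by 1. Fewer than $2R$ pairs lower $B$, each by 1. So $2^{-\min(B,2R)}$ does not increase in expectation.

If $B\ge2R$, then the next value of this quantity is at most $2^{1-2R}$. Initially $B\ge2R$. Hence $B\le R$ occurs within $2^{H+1}$ steps with probability at most $2^R(2^{-2R}+2^{H+1}2^{1-2R})$, which proves the claim. While $B>R$, at least $R-H-1$ helpers are single.

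\subsubsection*{The Last Man Stays Matched}
The \emph{front} $j$ is the largest $i\ge1$ such that $u_i$ is not matched to $z_i$, and $j=0$ if there is none. Call $u_i$ \emph{loose} if he is matched neither to $z_i$ nor to a helper. Let $L\in\{0,1,2\}$ be the number of loose men among $u_j$ and $u_{j-1}$, where $u_{-1}$ is omitted. Put
\[ \eta=\frac1{16\kappa(H+1)},\qquad V=4^j(1+\eta L)\le2\cdot4^j. \]
Only the following steps change $V$.
\begin{enumerate}
\item The pair $\{u_j,z_{j+1}\}$ is resolved, and the front rises by 1. This requires that $u_j$ is loose, and it adds at most $8\cdot4^j$.
\item The pair $\{u_j,z_j\}$ is resolved, and the front falls. This subtracts at least $4^j/2$.
\item The front stays, and $u_j$ or $u_{j-1}$ becomes loose because his partner leaves. For each of them at most $H+1$ pairs can cause this. Their weighted contribution is at most $2\kappa(H+1)\eta4^j=4^j/8$.
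\item The front stays, and $L$ decreases. This subtracts $\eta4^j$.
\end{enumerate}

Let $\Sigma$ again be the weighted sum of the changes of $V$, and assume $B>R$. If $L>0$, then a loose man blocks with every single helper, and
\[ \Sigma\le4^j\bigl(8\kappa+1/8-(R-H-1)\eta\bigr)\le-V/4. \]
If $L=0$ and $j\ge1$, then $z_j$ is single and blocks with $u_j$, while step 1 is impossible. So $\Sigma\le4^j(1/8-1/2)\le-V/4$. If $L=0$ and $j=0$, then the next value of $V$ is at most 2. In all cases the next value of $V$ has expectation at most $(1-\gamma)V+2$.

Let $\mathcal E_i$ be the event that $B>R$ at all times before $i$. We obtain
\begin{equation}\label{eq:watch}
\Ex[V_i\cdot\mathbf 1_{\mathcal E_i}]\le(1-\gamma)^iV_0+2/\gamma.
\end{equation}
For $i\ge i_0=\lceil2H/\gamma\rceil$, the right-hand side is at most $2+2/\gamma$. If $u_H$ is not matched to $z_H$, then $V\ge4^H$. By Markov's inequality and a union bound, $u_H$ is matched to $z_H$ at all times in $[i_0,2^{H+1}]$, except with negligible probability.

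\subsubsection*{The Simulation}
At time $i_0=n^{O(1)}$, the starter and the engine have potential at least half their orders, except with negligible probability, by Lemma~\ref{lem:cell}(c). As long as $u_H$ is matched to $z_H$, he is in no blocking pair, and all steps of the new agents are idle for the original market. So from time $i_0$ until $u_H$ loses $z_H$, the process coincides with a $\kappa$-dynamics for the market in which the pairs $\{u_H,w_1\}$ are unlisted. Proposition~\ref{prop:sim} applies to that market.

Hence, with probability $1-O(2^{-2n})$, the final write is completed by time $i_0+2^H\le2^{H+1}$. Afterwards $u_H$ cannot change a latch, since he is not listed in $O$ and all other latches are closed. The dynamics therefore converges to $M_\beta$. \qed

\subsection{Proof of Corollary~\ref{cor:complete}}
\label{app:complete}

It remains to show membership in \PSPACE. Let $Q$ be the transition matrix of the uniform dynamics. It has dimension $2^{N^{O(1)}}$, and each entry can be computed in polynomial time. By Proposition~\ref{prop:path}, the dynamics converges within the next $N^2$ steps with probability at least $N^{-2N^2}$, from every matching. So for some $p=N^{O(1)}$ it converges within $2^p$ steps with probability at least $0.99$. It suffices to approximate one entry of $Q^{2^p}$ up to $0.01$.

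We square $p$ times and round all entries down to $b$ bits at each stage. All matrices remain substochastic. In the row-sum norm, each squaring at most doubles the error and adds at most $2^{N^{O(1)}-b}$ to it. So a polynomial $b$ is enough. An entry of the result can be computed by a recursion of depth $p$ that uses polynomial space on each level. \qed

\subsection{Proof of Theorem~\ref{thm:time}}
\label{app:time}

Take the market of Section~\ref{sec:construction}. For the claim on unique stable matchings, take the market of Appendix~\ref{app:two} instead, and delete $O$ and the two lines leading to it. Let $N_0$ be the number of agents and $s=N_0^3$. Add a cell $G$ of order $8s^a$ and a short line from the writer of $f_\yes$ to the terminal of $G$. We do not count them as part of the machine.

The market still has $n^{O(1)}$ agents. The new line is one more outgoing line of a cell, and the steps inside it and inside $G$ are idle for the machine. So the proof of Proposition~\ref{prop:sim} is unaffected. The new nodes are at home in every stable matching, so in the second variant the stable matching is unique.

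In the initial matching all latches are closed, the nodes of the starter and the engine are single, and all other nodes are at home. In the second variant we also match $u_i$ to $z_i$ for all $i\ge1$. Then $V_0\le2$ in~\eqref{eq:watch}, and the argument of Appendix~\ref{app:two} works with $i_0=0$.

Suppose that $x\notin\mathcal L$. All cells $C_t$, their outgoing lines and all trigger lines are initially at rest. So the argument of (F3) applies to the whole of epoch 0. With probability $1-O(2^{-2n})$, the writer of $f_\no$ therefore completes its write within $2^{k_5}$ steps, and the writer of $f_\yes$ has never been active. No later step can activate it. Hence the agents of $G$ and of its line are never in a blocking pair. We apply Proposition~\ref{prop:path} to the other $N_0$ agents. By Lemma~\ref{lem:force}, the dynamics converges within $2^{k_5}+2^{2nN_0^2}\le2^s$ steps, except with negligible additional probability.

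Suppose that $x\in\mathcal L$. With probability $1-O(2^{-2n})$, the writer of $f_\yes$ has a confirmed activation that lasts $2^{k_2/4}$ steps, see (F4). While it is active, $O(1)$ best steps activate $G$. By Lemma~\ref{lem:force}, each period in which $G$ is at rest then lasts at most $2^{O(n)}$ steps, except with negligible probability.

Starting from the confirmation, there is thus enough time for $3n$ activations of $G$ that last at most $d$ steps each. By Lemma~\ref{lem:cell}(a), one of the first $3n$ activations lasts longer, except with probability $3^{-3n}$. By Lemma~\ref{lem:cell}(b), the first such activation lasts more than $2^{2s^a}$ steps, except with probability $3n2^{-n^2}$. The matching is not stable while $G$ is active. \qed

\end{document}
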